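\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\KM}{\sys{KM}}
\newcommand{\KMlin}{\sys{KM}_{lin}}
\newcommand{\IPC}{\sys{IPC}}
\newcommand{\iSL}{\sys{iSL}}
\newcommand{\iGL}{\sys{iGL}}
\newcommand{\GL}{\sys{GL}}
\newcommand{\Lg}{\sys{L}}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\bis}{\rightsquigarrow}
\newcommand{\Ep}{\mathsf{e}}
\newcommand{\Ap}{\mathsf{a}}
\newcommand{\Fp}{\mathsf{f}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Pitts' Quantifiers at Optimal Size:\\ Uniform Lyndon Interpolation for KM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
F\'er\'ee and Shillito recently proved uniform interpolation for the intuitionistic modal logic KM. We strengthen their theorem to uniform Lyndon interpolation and determine the size of the interpolants. In the worst case, for an input of size $n$, they have $2^{\Theta(n)}$ distinct subformulas and $2^{\Theta(n\log n)}$ symbols. The lower bounds already hold when a single variable is eliminated. We obtain the same tight bounds for intuitionistic logic and for the provability logics iSL and GL, as well as uniform Lyndon interpolation for iGL. Finally, we answer two questions of F\'er\'ee and Shillito: the universal quantifier of KM satisfies the constant domain axiom, and the linear extension of KM has uniform interpolation.
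\end{abstract}

\section{Introduction}

A uniform interpolant removes a variable from a formula without losing anything that can be said in the other variables. Given $\phi$ and $p$, the \emph{right} and \emph{left uniform interpolants} $\exists p\phi$ and $\forall p\phi$ are $p$-free formulas such that, for every $p$-free $\psi$,
\[
\vdash\phi\to\psi\ \text{ iff }\ \vdash\exists p\phi\to\psi,
\qquad\qquad
\vdash\psi\to\phi\ \text{ iff }\ \vdash\psi\to\forall p\phi .
\]
Uniform \emph{Lyndon} interpolation~\cite{Kur20} asks for more: positive and negative occurrences of variables must be removable separately.

Pitts~\cite{Pit92} constructed uniform interpolants for intuitionistic logic $\IPC$ from a terminating sequent calculus. His technique was later carried over to the provability logic $\GL$~\cite{Bil07} and to the strong L\"ob logic $\iSL$~\cite{FGGS24}. A second technique, based on bounded bisimulations, goes back to Shavrukov~\cite{Sha93}, Ghilardi and Zawadowski~\cite{GhiZaw95}, and Visser~\cite{Vis96}. Kurahashi refined it to obtain uniform Lyndon interpolation for $\GL$ and $\IPC$~\cite{Kur20,Kur24}.

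Our starting point is the theorem of F\'er\'ee and Shillito~\cite{FerShi26} that the Kuznetsov--Muravitsky logic $\KM$ has uniform interpolation. Their proof extends Pitts' technique to multi-succedent sequents. It does not track polarities, and it comes with no bound on the size of interpolants. They also leave two questions open: whether the quantifier of $\KM$ satisfies the \emph{constant domain} axiom, and whether the linear extension $\KMlin$ of $\KM$ has uniform interpolation.

The size of uniform interpolants is poorly understood even for older logics. Ten Cate, Kuijer and Wolter~\cite{CKW26} prove exponential lower bounds for many classical modal logics, including $\GL$, and report that only non-elementary constructions are known for $\GL$. We are not aware of an earlier singly exponential construction for $\IPC$, $\iSL$ or $\KM$.

We give such a construction in Section~\ref{sec:UI}, using the model-theoretic lemmas of Section~\ref{sec:bis}. It yields uniform Lyndon interpolants for $\KM$, $\iSL$ and $\IPC$ with $O(n^22^n)$ distinct subformulas and $2^{O(n\log n)}$ symbols, together with the constant domain axiom (Theorem~\ref{thm:KM}). We keep Pitts' mutual recursion between the two quantifiers, but index it by sets of subformulas, so that it stops after $n$ steps. Describing bisimulation quantifiers by equations is familiar from the $\mu$-calculus~\cite{DAgHol00} and from non-wellfounded proof theory~\cite{SieStu26}. The point here is that our equations can be solved at almost no cost.

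In Section~\ref{sec:around} we extend the construction to $\GL$ and to its intuitionistic version $\iGL$, for which we know of no earlier proof of uniform interpolation. A separate argument settles the case of $\KMlin$.

In Section~\ref{sec:lower} we show that both size bounds are optimal up to the constant in the exponent, for $\KM$, $\iSL$, $\IPC$ and $\GL$ (Corollary~\ref{cor:tight}). For the number of symbols, we attach a different node of the interpolant to each permutation. This idea comes from Adler and Immerman's $n!$ bound for temporal logic~\cite{AdlImm03}. Our formulas and models differ from theirs, as they must cope with transitivity and persistence.

\section{Preliminaries}\label{sec:prelim}

We fix notation and recall the completeness theorems on which we rely.

\subsection{Syntax}

Formulas are built from variables and $\bot$ with $\land,\lor,\to,\Box$. We put $\neg\phi:=\phi\to\bot$ and $\top:=\neg\bot$. Empty conjunctions and disjunctions are $\top$ and $\bot$. The \emph{tree-size} of a formula is the number of nodes of its syntax tree, and its \emph{dag-size} is the number of its distinct subformulas.

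We write $V^+(\phi)$ and $V^-(\phi)$ for the sets of variables occurring positively and negatively in $\phi$, and $\Vars(\phi)$ for their union. Only the antecedent of an implication reverses polarity. We call $\phi$ a \emph{$(P,Q)$-formula} if $V^+(\phi)\subseteq P$ and $V^-(\phi)\subseteq Q$. For a set of formulas $\Gamma$, we abbreviate $\Gamma\cup\{\chi\}$ to $\Gamma,\chi$.

\subsection{Axiomatic systems}

The logic $\iGL$ extends $\IPC$ with the necessitation rule and the axioms $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$ and $\Box(\Box\phi\to\phi)\to\Box\phi$. The other logics are
\[
\begin{array}{l@{\qquad}l}
\GL=\iGL+\phi\lor\neg\phi, & \KM=\iSL+\Box\phi\to(\psi\lor(\psi\to\phi)),\\[2pt]
\iSL=\iGL+\phi\to\Box\phi, & \KMlin=\KM+(\phi\to\psi)\lor(\psi\to\phi).
\end{array}
\]
Unless stated otherwise, $\Lg$ is any of these five modal logics.

\subsection{Kripke semantics}

\begin{definition}
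An \emph{$\iGL$-model} is a finite set with a partial order $\le$, a transitive and irreflexive relation $R$ such that $w\le w'\mathrel{R}v'\le v$ implies $wRv$, and a valuation sending each variable to an upward closed set. It is a \emph{$\GL$-model} if $\le$ is equality, an \emph{$\iSL$-model} if $R\subseteq{<}$, and a \emph{$\KM$-model} if $R={<}$. A \emph{$\KMlin$-model} is a $\KM$-model in which $\le$ is linear.
\end{definition}

Forcing is defined as usual: $\to$ is interpreted along $\le$, and $\Box$ along $R$. Every formula is \emph{persistent}: if $w\Vdash\phi$ and $w\le v$, then $v\Vdash\phi$. We use the following known results.

\begin{proposition}[Completeness]\label{prop:compl}
A formula is a theorem of $\Lg$ if and only if it is forced at all points of all $\Lg$-models.
\end{proposition}

See~\cite{Urs79,Iem01} for $\iGL$, \cite{Boo93} for $\GL$, \cite{GieIem20} for $\iSL$, \cite{Mur81,Mur14} for $\KM$, and~\cite{CloGor15} for $\KMlin$. Some sources close $R$ under $\le$ only on the left. Composing $R$ with $\le$ then gives a model in our sense with the same forcing relation. Every finite intuitionistic model is an $\iSL$-model with $R=\emptyset$, so $\iSL$ is conservative over $\IPC$.

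\section{Bisimulations with polarities}\label{sec:bis}

We need three operations on models. They are versions of standard constructions, with polarities handled as in~\cite{Kur20}.

\begin{definition}
Let $P,Q$ be sets of variables. A \emph{$(P,Q)$-bisimulation} is a relation $Z$ between two models such that, whenever $uZw$ and $S\in\{\le,R\}$:
\begin{enumerate}
\item $u\Vdash p$ implies $w\Vdash p$ for $p\in P$, and $w\Vdash q$ implies $u\Vdash q$ for $q\in Q$;
\item (forth) if $uSu'$, then $wSw'$ and $u'Zw'$ for some $w'$;
\item (back) if $wSw'$, then $uSu'$ and $u'Zw'$ for some $u'$.
\end{enumerate}
We write $u\bis_{P,Q}w$, or just $u\bis w$, if $uZw$ for some such $Z$.
\end{definition}

Note that $u\bis_{P,Q}w$ is equivalent to $w\bis_{Q,P}u$. By a simultaneous induction on formulas, if $u\bis_{P,Q}w$, then $(P,Q)$-formulas forced at $u$ are forced at $w$, and $(Q,P)$-formulas forced at $w$ are forced at $u$.

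\begin{lemma}[Amalgamation]\label{lem:amal}
Let $u\bis_{P,Q}w$ be points of $\Lg$-models. If $P_1\cap P_2\subseteq P$ and $Q_1\cap Q_2\subseteq Q$, then some point $t$ of an $\Lg$-model satisfies $u\bis_{P_1,Q_1}t\bis_{P_2,Q_2}w$.
\end{lemma}
\begin{proof}
Let $Z$ witness $u\bis w$. We build a model on the set $Z$ and take $t=(u,w)$. Define $R$ componentwise. For $\KM$ and $\KMlin$, let $\le$ be the reflexive closure of $R$; otherwise define $\le$ componentwise too. This is a frame for $\Lg$. In the case of $\KMlin$, it is a chain because $Z$ only relates points of equal depth. The graphs of both projections satisfy back and forth, since $Z$ does.

Let $(x,y)$ force a variable $r$ when either $r\in P_1$ and $x\Vdash r$, or $r\in Q_2$ and $y\Vdash r$. This valuation is persistent, and it gives the conditions for $P_1$ and $Q_2$ directly. Suppose $r\in Q_1$ and $(x,y)\Vdash r$. In the first alternative $x\Vdash r$. In the second, $r\in Q$ and $y\Vdash r$, so again $x\Vdash r$. The condition for $P_2$ is symmetric. \qed
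\end{proof}

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Lg\ne\KMlin$ and let $w$ be a point of an $\Lg$-model. Take a finite family of pairs $u_i\bis v_i$, for $i\in J\cup K$, with the $u_i$ in pairwise disjoint $\Lg$-models, such that:
\begin{enumerate}
\item $w\le v_i$ for $i\in J$, and every $v>w$ is $v_i$ for some $i\in J$;
\item $wRv_i$ for $i\in K$, and every $v$ with $wRv$ is $v_i$ for some $i\in K$;
\item $J=\emptyset$ if $\Lg=\GL$, $K\subseteq J$ if $\Lg=\iSL$, and $K=J$ if $\Lg=\KM$.
\end{enumerate}
Let $X$ be a set of variables forced at every $u_i$ with $i\in J$, such that $w$ forces all of $X\cap P$ and none of $Q\setminus X$. Add to the union of the models of the $u_i$ a point $u$ forcing exactly the variables in $X$, where
\begin{align*}
u<x\quad&\text{iff}\quad u_i\le x\text{ for some }i\in J,\\
uRx\quad&\text{iff}\quad u_i\le x\text{ for some }i\in K,\text{ or }u_iRx\text{ for some }i\in J\cup K.
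\end{align*}
The result is an $\Lg$-model, forcing at the old points is unchanged, and $u\bis w$.
\end{lemma}
\begin{proof}
The conditions on $\iGL$-models are inherited from the components, and item~3 gives the extra condition for $\Lg$. No old point sees $u$, so forcing there is unchanged. Let $Z$ consist of $(u,w)$ and the bisimulations witnessing $u_i\bis v_i$. At $(u,w)$, the condition on variables holds by the choice of $X$, and back holds by items 1 and~2.

For forth, a point $x\ge u_i$ is matched by some $y\ge v_i$. Then $w\le y$ if $i\in J$, and $wRy$ if $i\in K$. A point $x$ with $u_iRx$ is matched by some $y$ with $v_iRy$, and then $wRy$ in either case. \qed
\end{proof}

\begin{lemma}[Lifting]\label{lem:lift}
Let $w\le v$ and $u\bis v$ be points of $\Lg$-models. If $u\nVdash\phi$, then some point $u'$ of an $\Lg$-model satisfies $u'\bis w$ and $u'\nVdash\phi$.
\end{lemma}
\begin{proof}
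We may assume $w<v$, so that $\Lg\neq\GL$. Suppose first that $\Lg\ne\KMlin$. Pair each $<$-successor and each $R$-successor of $w$ with a copy of itself, and put these pairs in $J$ and $K$ accordingly. Add $(u,v)$ to $J$, and also to $K$ if $\Lg=\KM$. Gluing with $X=\{q\in Q\mid w\Vdash q\}$ gives $u'\bis w$ with $u'\le u$.

For $\KMlin$, discard the points below $u$, and attach below $u$ a copy of the interval $[w,v)$. Let each new point force exactly those variables of $Q$ that its original forces, and let $u'$ be the copy of $w$. In both cases $u'\nVdash\phi$ by persistence. \qed
\end{proof}

\section{Uniform Lyndon interpolation for $\KM$}\label{sec:UI}

We first state the property that we are going to prove.

\begin{definition}\label{def:ULIP}
Let $P,Q\subseteq\Vars(\phi)$. Call $\psi$ \emph{compatible} if $V^+(\psi)\cap V^+(\phi)\subseteq P$ and $V^-(\psi)\cap V^-(\phi)\subseteq Q$. A $(P,Q)$-formula $\theta$ is
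\begin{enumerate}
\item a \emph{right $(P,Q)$-interpolant} of $\phi$ if $\vdash\phi\to\theta$, and $\vdash\phi\to\psi$ implies $\vdash\theta\to\psi$ for all compatible $\psi$;
\item a \emph{left $(P,Q)$-interpolant} of $\phi$ if $\vdash\theta\to\phi$, and $\vdash\psi\to\phi$ implies $\vdash\psi\to\theta$ for all compatible $\psi$.
\end{enumerate}
A logic has \emph{uniform Lyndon interpolation} if both always exist. It has \emph{constant domains} if moreover every left interpolant $\theta$ satisfies
\[
\vdash\psi\to\phi\lor\chi\quad\text{implies}\quad\vdash\psi\to\theta\lor\chi
\]
whenever $\psi$ and $\neg\chi$ are compatible.
\end{definition}

Interpolants are unique up to equivalence. For $P=Q=\Vars(\phi)\setminus\{p\}$ they are $\exists p\phi$ and $\forall p\phi$. Taking $\psi=\forall p(\phi\lor\chi)$ in the last clause gives the constant domain axiom $\forall p(\phi\lor\chi)\to\forall p\phi\lor\chi$ for $p$-free $\chi$.

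Fix $\phi$ and $P,Q\subseteq\Vars(\phi)$. Let $\Sigma$ be the set of subformulas of $\phi$, and let $n=|\Sigma|$. A \emph{variant} of $w$ is a point $u$ of an $\Lg$-model with $u\bis_{P,Q}w$. The \emph{type} of a point is the set of members of $\Sigma$ that it forces.

\begin{definition}
For $\Gamma\subseteq\Sigma$ and $\beta\in\Sigma$, we introduce atoms $\Ep_\Gamma$ and $\Fp^\beta_\Gamma$, interpreted in every $\Lg$-model as follows:
\begin{align*}
w\Vdash\Ep_\Gamma\quad&\text{iff}\quad\text{some variant of $w$ forces $\Gamma$};\\
w\Vdash\Fp^\beta_\Gamma\quad&\text{iff}\quad\text{for all $v\ge w$, every variant of $v$ forcing $\Gamma$ forces $\beta$}.
\end{align*}
A formula \emph{defines} one of these atoms if both are forced at the same points of all $\Lg$-models.
\end{definition}

These atoms are persistent; for $\Ep_\Gamma$ this follows from the back condition.

\begin{proposition}\label{prop:reduce}
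Suppose that, for all $\phi,P,Q$, the atom $\Ep_{\{\phi\}}$ is defined by a $(P,Q)$-formula $E$ and the atom $\Fp^\phi_\emptyset$ by a $(Q,P)$-formula $F$. Then $E$ is a right $(P,Q)$-interpolant and $F$ is a left $(Q,P)$-interpolant of $\phi$. Moreover, $\Lg$ has constant domains.
\end{proposition}
\begin{proof}
We use Proposition~\ref{prop:compl} throughout. Every point is its own variant, so $\vdash\phi\to E$ and $\vdash F\to\phi$.

Let $\psi$ be compatible with $\vdash\phi\to\psi$, and let $w\Vdash E$. Take a variant $u\Vdash\phi$ of $w$. Lemma~\ref{lem:amal} gives $t$ with $u\bis_{V^+(\phi),V^-(\phi)}t\bis_{V^+(\psi),V^-(\psi)}w$. Then $t\Vdash\phi$, so $t\Vdash\psi$, and so $w\Vdash\psi$.

For $F$, exchange the names of $P$ and $Q$, so that the variants of $w$ are the points $u$ with $w\bis_{P,Q}u$. Let $\psi$ and $\neg\chi$ be compatible with $\vdash\psi\to\phi\lor\chi$. Suppose that $w\Vdash\psi$ and $w\nVdash\chi$. We must show $w\Vdash F$. By Lemma~\ref{lem:lift}, it suffices to show that every variant $u$ of $w$ forces $\phi$. Put $P_1=V^+(\psi)\cup V^-(\chi)$ and $Q_1=V^-(\psi)\cup V^+(\chi)$. Lemma~\ref{lem:amal} gives $t$ with $w\bis_{P_1,Q_1}t\bis_{V^+(\phi),V^-(\phi)}u$. Then $t\Vdash\psi$ and $t\nVdash\chi$, so $t\Vdash\phi$, and so $u\Vdash\phi$. The case $\chi=\bot$ shows that $F$ is a left interpolant. \qed
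\end{proof}

It remains to define the atoms by small formulas. In the rest of this section, $\Lg\neq\KMlin$. For $\Gamma\subseteq\Sigma$, put
\[
\Gamma^\bullet:=\begin{cases}
\Gamma\cup\{\alpha\mid\Box\alpha\in\Gamma\}&\text{if }\Lg\in\{\KM,\iSL\},\\
\{\alpha,\Box\alpha\mid\Box\alpha\in\Gamma\}&\text{if }\Lg\in\{\iGL,\GL\}.
\end{cases}
\]
If $u\Vdash\Gamma$ and $uRu'$, then $u'\Vdash\Gamma^\bullet$. Together with the definition of a variant, this shows that
\begin{equation}\label{eq:easy}
w\Vdash\Ep_\Gamma\quad\text{implies}\quad w\Vdash\textstyle\bigwedge(\Gamma\cap P)\land\Box\Ep_{\Gamma^\bullet}.
\end{equation}

\begin{definition}
A set $\Gamma\subseteq\Sigma$ is \emph{saturated} if $\bot\notin\Gamma$ and the following hold for all conjunctions, disjunctions and implications in $\Sigma$:
\begin{itemize}
\item $\alpha\land\beta\in\Gamma$ iff $\alpha\in\Gamma$ and $\beta\in\Gamma$;
\item $\alpha\lor\beta\in\Gamma$ iff $\alpha\in\Gamma$ or $\beta\in\Gamma$;
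\item if $\alpha\to\beta\in\Gamma$ and $\alpha\in\Gamma$, then $\beta\in\Gamma$;
\item if $\beta\in\Gamma$, or if $\Lg=\GL$ and $\alpha\notin\Gamma$, then $\alpha\to\beta\in\Gamma$.
\end{itemize}
If $\Gamma$ is not saturated, put $\Ap_\Gamma:=\top$. Otherwise let $\Ap_\Gamma$ be the disjunction of the formulas in the following table.
\[
\begin{array}{|l|l|l|}
\hline
 &\text{for each}&\Ap_\Gamma\text{ has the disjunct}\\
\hline
(1)&q\in Q\setminus\Gamma&q\\
(2)&\Box\alpha\in\Sigma\setminus\Gamma&\Box\Fp^\alpha_{\Gamma^\bullet,\Box\alpha}\\
(3)&\alpha\to\beta\in\Sigma\setminus\Gamma\text{ with }\alpha\notin\Gamma\quad&
\Box\Fp^\beta_{\Gamma^\bullet,\alpha}\text{ if }\Lg=\KM,\text{ and }\Fp^\beta_{\Gamma,\alpha}\text{ otherwise}\\
\hline
\end{array}
\]
\end{definition}

Every type is saturated, and line (3) is empty for $\GL$. Each disjunct is an obstacle to refuting some formula outside $\Gamma$. The next lemma shows that there are no other obstacles.

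\begin{lemma}\label{lem:real}
The following are equivalent.
\begin{enumerate}
\item[(i)] The point $w$ has a variant of type $\Gamma$.
\item[(ii)] $w\Vdash\Ep_\Gamma$ and $w\nVdash\Ap_\Gamma$.
\item[(iii)] $w\Vdash\bigwedge(\Gamma\cap P)\land\Box\Ep_{\Gamma^\bullet}$, every $v>w$ forces $\Ep_\Gamma$, and $w\nVdash\Ap_\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)$\Rightarrow$(ii). Let $u$ be a variant of type $\Gamma$. Then $w\Vdash\Ep_\Gamma$ and $\Gamma$ is saturated. We check that every disjunct of $\Ap_\Gamma$ fails at $w$. For (1), $w\Vdash q$ would give $u\Vdash q$.

For (2), take $u'$ that is $R$-maximal with $uRu'$ and $u'\nVdash\alpha$. Then $u'$ forces $\Gamma^\bullet,\Box\alpha$, and by forth it is a variant of an $R$-successor of $w$.

For (3), take $u'\ge u$ forcing $\alpha$ but not $\beta$. It forces $\Gamma$ and is a variant of some $v\ge w$. As $\alpha\notin\Gamma$, we have $u'\neq u$. So in the case of $\KM$ we have $uRu'$, whence $u'\Vdash\Gamma^\bullet$ and $v$ can be chosen with $wRv$.

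(ii)$\Rightarrow$(iii) follows from~\eqref{eq:easy} and persistence.

(iii)$\Rightarrow$(i). As $w\nVdash\Ap_\Gamma$, the set $\Gamma$ is saturated. We choose pairs $u_i\bis v_i$ as follows.
\begin{itemize}
\item For each $v$ with $wRv$, take a variant of $v$ forcing $\Gamma^\bullet$, and put it in $K$.
\item For each disjunct $\Box\Fp^\beta_\Delta$ of $\Ap_\Gamma$, take $v$ with $wRv$ and a variant of $v$ forcing $\Delta$ but not $\beta$, and put it in $K$.
\item If $\Lg\ne\KM$, then for each $v>w$ take a variant forcing $\Gamma$, and put it in $J$.
\item For each unboxed disjunct $\Fp^\beta_\Delta$, take $v\ge w$ and a variant of $v$ forcing $\Delta$ but not $\beta$, and put it in $J$.
\end{itemize}
If $\Lg\in\{\KM,\iSL\}$, also put all members of $K$ in $J$. Then $u_i\Vdash\Gamma$ for $i\in J$, and $u_i\Vdash\Gamma^\bullet$ for $i\in K$. Let $X$ be the set of variables in $\Gamma$. Lemma~\ref{lem:glue} applies and gives a variant $u$ of $w$. We show by induction on $\chi\in\Sigma$ that $u\Vdash\chi$ iff $\chi\in\Gamma$. Variables, $\bot$, $\land$ and $\lor$ are immediate.

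Let $\chi=\alpha\to\beta$. If $\chi\in\Gamma$, then all points above $u$ other than $u$ force $\chi$. Also $u\Vdash\alpha$ implies $u\Vdash\beta$, by saturation and induction. So $u\Vdash\chi$. If $\chi\notin\Gamma$, then $\beta\notin\Gamma$. Either $\alpha\in\Gamma$, and $u$ forces $\alpha$ but not $\beta$, or line (3) supplies a point $u_i>u$ that does.

Let $\chi=\Box\alpha$. If $\chi\in\Gamma$, then every $u_i$ forces $\Box\alpha$, and those with $i\in K$ force $\alpha$. So $u\Vdash\chi$. If $\chi\notin\Gamma$, line (2) supplies $u_i$ with $uRu_i$ and $u_i\nVdash\alpha$. \qed
\end{proof}

\begin{proposition}\label{prop:eq}
If $\beta\in\Gamma$, then $\Fp^\beta_\Gamma$ is forced everywhere. For all $\Gamma\subseteq\Sigma$ and $\beta\in\Sigma\setminus\Gamma$, the following hold in all $\Lg$-models:
\begin{align}
\Ep_\Gamma&\ \leftrightarrow\ \bigwedge(\Gamma\cap P)\ \land\ \Box\Ep_{\Gamma^\bullet}\ \land\ \Big(\Ap_\Gamma\to\bigvee_{\chi\in\Sigma\setminus\Gamma}\Ep_{\Gamma,\chi}\Big),\label{eq:E}\\
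\Fp^\beta_\Gamma&\ \leftrightarrow\ (\Ep_\Gamma\to\Ap_\Gamma)\ \land\bigwedge_{\chi\in\Sigma\setminus(\Gamma,\beta)}\Fp^\beta_{\Gamma,\chi}.\label{eq:F}
\end{align}
If $\Lg\in\{\KM,\iSL\}$ and $\Gamma^\bullet=\Gamma$, then $\Box\Ep_{\Gamma^\bullet}$ may be omitted from~\eqref{eq:E}.
\end{proposition}
\begin{proof}
The first claim is trivial. Let $w\Vdash\Ep_\Gamma$. The first two conjuncts of~\eqref{eq:E} hold by~\eqref{eq:easy}. If $v\ge w$ forces $\Ap_\Gamma$, then $v$ has a variant forcing $\Gamma$, whose type is not $\Gamma$ by Lemma~\ref{lem:real}. So $v$ forces some $\Ep_{\Gamma,\chi}$ with $\chi\notin\Gamma$.

Conversely, let $w$ force the right-hand side of~\eqref{eq:E}. By persistence and downward induction along $\le$, every $v>w$ forces $\Ep_\Gamma$. If $R\subseteq{<}$ and $\Gamma^\bullet=\Gamma$, this already gives $w\Vdash\Box\Ep_{\Gamma^\bullet}$, which justifies the omission. Now if $w\Vdash\Ap_\Gamma$, then $w$ forces some $\Ep_{\Gamma,\chi}$, and hence $\Ep_\Gamma$. Otherwise Lemma~\ref{lem:real}(iii) holds, and again $w\Vdash\Ep_\Gamma$.

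For~\eqref{eq:F}, a point forcing $\Gamma$ but not $\beta$ either has type $\Gamma$ or forces some $\chi\in\Sigma\setminus(\Gamma,\beta)$. By Lemma~\ref{lem:real}, $w\Vdash\Ep_\Gamma\to\Ap_\Gamma$ says exactly that no $v\ge w$ has a variant of type $\Gamma$. \qed
\end{proof}

\begin{theorem}\label{thm:KM}
The logics $\KM$, $\iSL$ and $\IPC$ have uniform Lyndon interpolation and constant domains. A formula of dag-size $n$ has right and left $(P,Q)$-interpolants of dag-size $O(n^22^n)$ and tree-size $2^{O(n\log n)}$. They can be computed, as dags, in time $2^{O(n)}$.
\end{theorem}
\begin{proof}
Let $\Lg\in\{\KM,\iSL\}$, and omit $\Box\Ep_{\Gamma^\bullet}$ whenever $\Gamma^\bullet=\Gamma$. Then the atoms in $\Ap_\Gamma$ and on the right of~\eqref{eq:E} and~\eqref{eq:F} are all indexed by proper supersets of $\Gamma$, except for $\Ep_\Gamma$ in~\eqref{eq:F}. By recursion on $|\Sigma\setminus\Gamma|$, we therefore obtain formulas $A_\Gamma$, $E_\Gamma$ and $F^\beta_\Gamma$, in this order, which define $\Ap_\Gamma$, $\Ep_\Gamma$ and $\Fp^\beta_\Gamma$. By the same recursion, $E_\Gamma$ is a $(P,Q)$-formula, while $A_\Gamma$ and $F^\beta_\Gamma$ are $(Q,P)$-formulas. So Proposition~\ref{prop:reduce} applies.

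There are $(n+2)2^n$ such formulas, each built from earlier ones with $O(n)$ symbols. This gives the dag-size and the running time. Let $T_k$ be their largest tree-size for $|\Sigma\setminus\Gamma|\le k$. Then $T_0\le cn$ and $T_{k+1}\le cnT_k$ for an absolute constant $c$, so $T_n\le(cn)^{n+1}$.

If $\phi$ is $\Box$-free and $\Lg=\iSL$, the construction introduces no $\Box$. The result for $\IPC$ follows by conservativity. \qed
\end{proof}

\begin{remark}
F\'er\'ee and Shillito~\cite{FerShi26} discuss two strengthenings of constant domains. Both fail in $\KM$.

The first asks for $p$-free formulas $E(\Gamma)$ and $A(\Gamma\Rightarrow\Delta)$ such that the sequents $\Gamma\Rightarrow E(\Gamma)$ and $\Gamma,A(\Gamma\Rightarrow\Delta)\Rightarrow\Delta$ are provable. It also asks that, for $p$-free $\Pi$ and $\Lambda$, provability of $\Pi,\Gamma\Rightarrow\Delta,\Lambda$ imply that of $\Pi,E(\Gamma)\Rightarrow A(\Gamma\Rightarrow\Delta),\Lambda$. Take $\Gamma=\{p\lor q\}$, $\Delta=\{p\}$, $\Pi=\emptyset$ and $\Lambda=\{q\}$. Substituting $\top$ for $p$ shows that $E(\Gamma)$ is a theorem. Substituting $\bot$ shows that $A(\Gamma\Rightarrow\Delta)$ implies $\neg q$. So $\neg q\lor q$ would be a theorem.

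The second is distribution of $\forall p$ over all disjunctions. In $\KM$, the formula $\Box q$ implies $p\lor(p\to q)$, and hence $\forall p(p\lor(p\to q))$. But $\forall p\,p\lor\forall p(p\to q)$ is equivalent to $q$, which $\Box q$ does not imply.
\end{remark}

\section{Uniform interpolation around $\KM$}\label{sec:around}

Without the axiom $\phi\to\Box\phi$, the equations of Proposition~\ref{prop:eq} are circular. The circularity is removed by the simplest case of the de Jongh--Sambin fixed point construction (see~\cite{Boo93}).

\begin{theorem}\label{thm:GL}
The logics $\iGL$ and $\GL$ have uniform Lyndon interpolation and constant domains, with interpolants of dag-size $O(n^22^n)$ computable in time $2^{O(n)}$. There are interpolants of tree-size $2^{O(n^2\log n)}$ for $\iGL$, and of tree-size $2^{O(n\log n)}$ for $\GL$.
\end{theorem}
\begin{proof}
Let $B(\Gamma)$ be the set of boxed formulas in $\Gamma$. We define the atoms with $B(\Gamma)=B$ by downward induction on $B$. For such $\Gamma$ we have $\Gamma^\bullet=B^\bullet$. The atoms in line (2) of $\Ap_\Gamma$ have an index with more boxed formulas, so they are already defined. If $B(B^\bullet)\neq B$, the same holds for $\Ep_{B^\bullet}$, and we recurse as in Theorem~\ref{thm:KM}.

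Otherwise, we recurse in the same way but leave $g:=\Box\Ep_{B^\bullet}$ as an atom. This gives formulas $E_\Gamma(g)$ and $F^\beta_\Gamma(g)$ in which $g$ is not in the scope of a box. Since $g$ is persistent, $E_{B^\bullet}(g)$ and $E_{B^\bullet}(\top)$ agree at every point forcing $g$. We claim that $\Box E_{B^\bullet}(\top)$ defines $g$.

If $w\Vdash g$, then every $R$-successor of $w$ forces $g$ and $\Ep_{B^\bullet}$, and hence $E_{B^\bullet}(\top)$. Conversely, let $w\Vdash\Box E_{B^\bullet}(\top)$ and $wRv$. Then $v\Vdash\Box E_{B^\bullet}(\top)$, so $v\Vdash g$ by downward induction along $R$. As $v\Vdash E_{B^\bullet}(\top)$, we get $v\Vdash\Ep_{B^\bullet}$. This proves the claim.

We substitute this formula for $g$. Polarities are as before, and each equation is used at most twice, which gives the dag-size and the running time. Each of the at most $n+1$ stages of the induction on $|B|$ multiplies the tree-size by $2^{O(n\log n)}$.

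For $\GL$ we can group terms more economically. By Lemma~\ref{lem:real}(iii), if $\Gamma$ is saturated and $B(\Gamma)=B$, then $w$ has a variant of type $\Gamma$ iff it forces $\lambda_\Gamma\land Y_B$, where
\[
\lambda_\Gamma:=\bigwedge(\Gamma\cap P)\land\bigwedge_{q\in Q\setminus\Gamma}\neg q,
\qquad
Y_B:=\Box\Ep_{B^\bullet}\land\bigwedge_{\Box\alpha\in\Sigma\setminus B}\neg\Box\Fp^\alpha_{B^\bullet,\Box\alpha}.
\]
So $\Ep_\Delta$ and $\neg\Fp^\beta_\Delta$ can each be written as $\bigvee_{B'\supseteq B(\Delta)}(\mu_{B'}\land Y_{B'})$, where each $\mu_{B'}$ is a disjunction of formulas $\lambda_\Gamma$. Substitute these expressions in $Y_B$, and replace the inner occurrence of $\Box\Ep_{B^\bullet}$, if any, by $\top$ as above. The resulting $(P,Q)$-formulas have tree-sizes satisfying
\[
y_B\le2^{O(n)}+O(n)\sum_{B'\supsetneq B}y_{B'}.
\]
At most $(n+1)^n$ strictly increasing chains of sets start from $B$, and each has at most $n$ steps. Hence $y_B\le2^{O(n\log n)}$. \qed
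\end{proof}

Gluing destroys linearity, so $\KMlin$ needs another argument. Its classical counterpart $\GL.3$ lacks even Craig interpolation (see~\cite{CKW26}). What helps here is persistence: on a chain, the extension of a formula is described by one integer.

\begin{theorem}\label{thm:lin}
The logic $\KMlin$ has uniform Lyndon interpolation and constant domains.
\end{theorem}
\begin{proof}
We verify the hypothesis of Proposition~\ref{prop:reduce}. Given a point $w$, let $k$ be the number of points $v\ge w$, and let $[\alpha]$ be the number of those that force $\alpha$. Then $w\Vdash\alpha$ iff $[\alpha]=k$. Moreover $[\bot]=0$, the connectives $\land$ and $\lor$ act as $\min$ and $\max$, and
\[
[\Box\alpha]=\min([\alpha]+1,k),\qquad
[\alpha\to\beta]=\begin{cases}k&\text{if }[\alpha]\le[\beta],\\ [\beta]&\text{otherwise.}\end{cases}
\]
Bisimulations preserve depth. So $w$ has a variant forcing $\phi$ iff there are integers $0\le y_\alpha\le k$, for $\alpha\in\Sigma$, that obey these rules and satisfy
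\[
y_\phi=k,\qquad y_p\le[p]\ \ (p\in P),\qquad[q]\le y_q\ \ (q\in Q).
\]
For a variant refuting $\phi$, replace $y_\phi=k$ by $y_\phi\le k-1$.

Either condition on the $y_\alpha$ is a finite disjunction of systems of inequalities $s\le t+c$ with $c\in\mathbb Z$. Eliminate the $y_\alpha$ one at a time, by requiring each lower bound to be at most each upper bound. This is exact over the integers, and it keeps every term on its side of $\le$. What remains are inequalities $[\sigma]\le[\tau]+c$ with $\sigma\in Q\cup\{\bot,\top\}$ and $\tau\in P\cup\{\bot,\top\}$. For $c\ge0$ and $d\geq1$ we have
\begin{align*}
[\sigma]\le[\tau]+c\quad&\text{iff}\quad w\Vdash\sigma\to\Box^c\tau,\\
[\sigma]\le[\tau]-d\quad&\text{iff}\quad w\Vdash\Box^d\sigma\to\tau\ \text{ and }\ w\nVdash\Box^{d-1}\sigma.
\end{align*}
So both conditions on $w$ are positive Boolean combinations of statements that $w$ forces a $(P,Q)$-formula or does not force a $(Q,P)$-formula.

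In conjunctive normal form, the first condition reads ``for all $i$, if $w\Vdash\alpha_i$ then $w\Vdash\beta_i$'', where the $\alpha_i$ are $(Q,P)$-formulas and the $\beta_i$ are $(P,Q)$-formulas. The $(P,Q)$-formula $\bigwedge_i(\alpha_i\to\beta_i)$ holds at $w$ iff all $v\ge w$ force $\Ep_{\{\phi\}}$. By persistence, it defines $\Ep_{\{\phi\}}$. Applied to the negation of the second condition, the same procedure gives a $(Q,P)$-formula defining $\Fp^\phi_\emptyset$. \qed
\end{proof}

\section{Optimality of the construction}\label{sec:lower}

Fix $m\ge2$. Let $j$ range over $[m]=\{1,\dots,m\}$ and $i$ over $\{0,1\}$. We use variables $b_j,c^i_j,s^i_j,d,p$, and abbreviate $s^i_j\to p$ to $p^i_j$. Consider the $\Box$-free formula
\[
\phi_m:=\bigwedge_j\big(b_j\to p^0_j\lor p^1_j\big)\ \land\ \Big(\bigwedge_j\big((p^0_j\land c^0_j)\lor(p^1_j\land c^1_j)\big)\to d\Big),
\]
of tree-size $O(m)$. Once $b_j$ holds, we must commit to a $j$-th bit $i$ by making $p^i_j$ true. Unless $d$ holds, our bits must never match the pattern displayed by the $c^i_j$. In this section $P=Q=\Vars(\phi_m)\setminus\{p\}$.

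\begin{definition}
A \emph{board} is a $\KM$-model with three kinds of points.
\begin{itemize}
\item \emph{Inner points} force some of the $b_j$ and no other variable.
\item \emph{Leaves} $\ell_\tau$ are indexed by partial functions $\tau$ from $[m]$ to $\{0,1\}$. The leaf $\ell_\tau$ forces all $b_j$, those $c^i_j$ with $j\notin\dom\tau$ or $\tau(j)=i$, and no other variable. Its only strict successors are the switches.
\item The $2m$ \emph{switches} $h^i_j$ are maximal and lie above all inner points and leaves. The switch $h^i_j$ forces $s^i_j$, $d$, all the $b$'s and $c$'s, and no other variable.
\end{itemize}
A point is \emph{good} if it has a variant forcing $\phi_m$ in some $\KM$-model. It is \emph{bad} if it has no such variant in any $\iGL$-model.
\end{definition}

By Theorems~\ref{thm:KM} and~\ref{thm:GL}, in each of $\KM$, $\iSL$ and $\iGL$, the formula $\exists p\phi_m$ defines $\Ep_{\{\phi_m\}}$. So it holds at good points and fails at bad points.

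A \emph{play} from an inner point $w$ is a chain $w=w_0<\dots<w_k$ containing no switch. A \emph{strategy} from $w$ assigns to each play $\gamma$ a partial function $\rho_\gamma$ from $[m]$ to $\{0,1\}$ such that:
\begin{itemize}
\item $\rho_\gamma\subseteq\rho_{\gamma'}$ whenever $\gamma'$ extends $\gamma$;
\item $j\in\dom\rho_\gamma$ whenever the last point of $\gamma$ forces $b_j$;
\item $\tau\not\subseteq\rho_\gamma$ whenever $\gamma$ ends in $\ell_\tau$.
\end{itemize}

\begin{lemma}\label{lem:game}
\begin{enumerate}
\item If there is a strategy from $w$, then $w$ is good.
\item If $w\le\ell_\tau$, $u\bis w$ and $u\Vdash\phi_m$, then $u\nVdash p_j^{\tau(j)}$ for some $j\in\dom\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Unravel the board into the $\KM$-model of all strictly increasing chains from $w$, ordered by extension. Each chain gets the valuation of its last point, except that $p$ holds exactly at the chains $(\gamma,h^i_j)$ with $\rho_\gamma(j)=i$. The last-point map is a bisimulation. As the $\rho_\gamma$ increase, a play $\gamma$ forces $p^i_j$ iff $\rho_\gamma(j)=i$.

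So at a play, $b_j$ implies $p_j^0\lor p_j^1$. The antecedent of the last implication of $\phi_m$ fails at every play: at inner points no $c^i_j$ holds, and at $\ell_\tau$ the total function $\rho_\gamma$ disagrees with $\tau$. A chain ending in a switch forces $d$. It is maximal and forces only one $s^i_j$, so it also forces every $p^0_j\lor p^1_j$. Hence the root forces $\phi_m$.

(2) Suppose not, and take $u'\ge u$ with $u'\bis\ell_\tau$. For $j\in\dom\tau$, the point $u'$ forces $p_j^{\tau(j)}\land c_j^{\tau(j)}$. For the other $j$, it forces $c_j^0$, $c_j^1$ and $b_j$, and hence some $p^i_j$. So $u'\Vdash d$, whereas $\ell_\tau\nVdash d$. \qed
\end{proof}

A formula \emph{separates} two points if it is forced at exactly one of them.

\begin{lemma}\label{lem:descent}
In a $\KM$-model or a $\GL$-model, let $x$ and $y$ force the same variables. Suppose that the $R$-successors of $x$ are those of $y$ and one further point $x'$. If $\theta$ separates $x$ and $y$, then its syntax tree has a node $\theta'$ such that:
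\begin{enumerate}
\item $\theta'$ fails at $x'$ and holds at all $R$-successors of $y$;
\item every proper ancestor of $\theta'$ separates $x$ and $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Descend from the root as long as some child separates $x$ and $y$. We stop at a node $\chi$ that separates them while no child does. So $\chi$ is $\Box\alpha$ or, in a $\KM$-model, possibly $\alpha\to\beta$. In both cases only $x'$ can account for the difference, and $\chi$ holds at $y$ but not at $x$. If $\chi=\Box\alpha$, take $\theta'=\alpha$. If $\chi=\alpha\to\beta$, then $x'$ forces $\alpha$ but not $\beta$, and we take $\theta'=\chi$. \qed
\end{proof}

\paragraph{The first board.}
Take the leaves $\ell_\tau$ for all total $\tau$. Add an inner point $x$ below all of them and, for each $\tau$, an inner point $y_\tau$ below all except $\ell_\tau$. These inner points are minimal and force every $b_j$.

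The constant strategy $\tau$ shows that $y_\tau$ is good. A variant of $x$ forcing $\phi_m$ would force all $p_j^{\tau(j)}$ for some total $\tau$, against Lemma~\ref{lem:game}(2). So $x$ is bad.

\begin{proposition}\label{prop:dag}
A formula separating $x$ from every $y_\tau$ has dag-size at least $2^m$.
\end{proposition}
\begin{proof}
For each $\tau$, Lemma~\ref{lem:descent} gives a subformula that fails at $\ell_\tau$ and at no other leaf. \qed
\end{proof}

\paragraph{The second board.}
For a permutation $\pi$ of $[m]$ and $0\le k\le m$, put $D^\pi_k=\{\pi(1),\dots,\pi(k)\}$. Take inner points $x^\pi_k$ and $y^\pi_k$, said to be of \emph{level} $k$, which force $b_j$ exactly for $j\in D^\pi_k$.

The leaves are as follows. The leaf $z$ is indexed by the total zero function. For $j\in D\subseteq[m]$, the leaf $\ell_{D,j}$ is indexed by the function with domain $D$ that is $1$ at $j$ and $0$ elsewhere.

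Writing $D=D^\pi_k$, the strict successors of $y^\pi_k$ are the switches and:
\begin{enumerate}
\item[(S1)] all $y^\sigma_l$ with $D^\sigma_l\supsetneq D$;
\item[(S2)] all $x^\sigma_l$ with $D^\sigma_l\supsetneq D$, except those with $l=k+1$ and $\sigma(l)\notin D$;
\item[(S3)] all $\ell_{D',j}$ with $D'\supsetneq D$, and also $\ell_{D,\pi(k)}$ if $k\ge1$;
\item[(S4)] the leaf $z$, if $k<m$.
\end{enumerate}
The strict successors of $x^\pi_k$ are those of $y^\pi_k$ and one further point, namely $x^\pi_{k+1}$, where $x^\pi_{m+1}:=z$.

This relation is transitive. Indeed, an inner successor of $x^\pi_k$ or $y^\pi_k$ exists only if $k<m$. Apart from switches and $z$, it sees only inner points of level at least $k+2$ whose set contains $D$, and leaves $\ell_{D',j}$ with $D'\supsetneq D$.

\begin{lemma}\label{lem:goodbad}
For every $\pi$, the point $x^\pi_0$ is bad and the point $y^\pi_0$ is good.
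\end{lemma}
\begin{proof}
Suppose that $u_0\bis x^\pi_0$ forces $\phi_m$. By back, there are $u_0\le u_1\le\dots\le u_m$ with $u_k\bis x^\pi_k$. We show by induction on $k$ that $u_k\Vdash p^0_j$ for all $j\in D^\pi_k$. For $k\ge1$, the point $u_k$ forces $b_{\pi(k)}$, and hence $p^0_{\pi(k)}$ or $p^1_{\pi(k)}$. The latter contradicts Lemma~\ref{lem:game}(2) for the leaf $\ell_{D^\pi_k,\pi(k)}$. Thus $u_m$ forces every $p^0_j$, which contradicts Lemma~\ref{lem:game}(2) for $z$.

Next we give a strategy from $y^\pi_0$. Call a play \emph{regular} if it consists of $y$-points of consecutive levels. To a regular play ending in $y^\sigma_k$, assign the zero function on $D^\sigma_k$. Any other play has a longest regular prefix, ending in some $y^\sigma_k$ and followed by a point $w$. Put $D=D^\sigma_k$. We assign to the play a total function $\rho$ that is zero on $D$ and depends only on this prefix and $w$. It suffices that $\rho$ extend the index of no leaf $\ell\ge w$.

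Suppose that $w$ is a leaf. If $w=\ell_{D,\sigma(k)}$, any $\rho$ that is zero on $D$ will do. Otherwise the index of $w$ is defined somewhere outside $D$, and we let $\rho$ disagree with it there.

Suppose that $w$ is an inner point, so that $k<m$. Let $\rho$ be $1$ outside $D$. Then $\rho$ is not the zero function. Assume that $\rho$ extends the index of some $\ell_{D',j}>w$. Then $j\notin D$ and $D'\subseteq D\cup\{j\}$. By (S3), $w$ must be $x^{\sigma'}_{k+1}$ or $y^{\sigma'}_{k+1}$ with $\sigma'(k+1)=j$. The first is excluded by (S2), and the second by the maximality of the regular prefix. \qed
\end{proof}

\begin{proposition}\label{prop:tree}
A formula separating $x^\pi_0$ from $y^\pi_0$ for every $\pi$ has tree-size at least $m!$.
\end{proposition}
\begin{proof}
Fix $\pi$, and let $\theta^\pi_0$ be the root of the syntax tree. For $0\le k\le m$, obtain the node $\theta^\pi_{k+1}$ by applying Lemma~\ref{lem:descent} to the subtree at $\theta^\pi_k$ and the points $x^\pi_k,y^\pi_k$. If $k<m$, this node separates $x^\pi_{k+1}$ and $y^\pi_{k+1}$, so the process can continue. The nodes $\theta^\pi_0,\dots,\theta^\pi_{m+1}$ lie in this order on one branch, possibly with repetitions. For $1\le k\le m$, Lemma~\ref{lem:descent} gives:
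\begin{enumerate}
\item[(a)] $\theta^\pi_k$ holds at all $R$-successors of $y^\pi_{k-1}$;
\item[(b)] every node from $\theta^\pi_k$ to $\theta^\pi_{m+1}$, inclusive, fails at some point of the set $W^\pi_k:=\{x^\pi_l,y^\pi_l\mid k\le l\le m\}\cup\{z\}$.
\end{enumerate}

We claim that $\pi\mapsto\theta^\pi_{m+1}$ is injective. Suppose that $\pi\ne\sigma$ give the same node, and let $k$ be the largest index with $\pi(k)\ne\sigma(k)$. Then $D^\pi_k=D^\sigma_k$, and so $\pi(k)\in D^\sigma_{k-1}$. The nodes $\theta^\pi_k$ and $\theta^\sigma_k$ both lie on the path from the root to $\theta^\pi_{m+1}$. By symmetry, we may assume that $\theta^\sigma_k$ lies between $\theta^\pi_k$ and $\theta^\pi_{m+1}$, inclusive. By (b), it fails somewhere in $W^\pi_k$.

However, by (S1), (S2) and (S4), all points of $W^\pi_k$ are $R$-successors of $y^\sigma_{k-1}$. For $x^\pi_k$, this uses $\pi(k)\in D^\sigma_{k-1}$. This contradicts (a) for $\sigma$. \qed
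\end{proof}

To cover $\GL$, let $\phi^*_m$ arise from $\phi_m$ by recursively replacing each variable and each implication $\chi$ with $\chi\land\Box\chi$. Implications are nested only twice in $\phi_m$, so $\phi^*_m$ has tree-size $O(m)$.

\begin{theorem}\label{thm:lower}
Let $r$ be a fresh variable. In $\KM$, $\iSL$, $\iGL$ and $\IPC$, every formula equivalent to $\exists p\phi_m$ or to $\forall p(\phi_m\to r)$ has dag-size at least $2^m$ and tree-size at least $m!$. The same holds in $\GL$ with $\phi^*_m$ in place of $\phi_m$.
\end{theorem}
\begin{proof}
In $\KM$, $\iSL$ and $\iGL$, the formula $\exists p\phi_m$ separates good points from bad points, so Propositions~\ref{prop:dag} and~\ref{prop:tree} apply. The interpolants of $\IPC$ are equivalent to those of $\iSL$, by the proof of Theorem~\ref{thm:KM}.

For $\GL$, view a $\KM$-model as a $\GL$-model by replacing $\le$ with equality. Then $\phi^*_m$ holds exactly where $\phi_m$ did, so good points have variants forcing $\phi_m^*$. Conversely, turn a $\GL$-model into a $\KM$-model by taking the reflexive closure of $R$ as $\le$, and making each variable $q$ true where $q\land\Box q$ was. Then $\phi_m$ holds exactly where $\phi^*_m$ did. A bisimulation to a board remains one, because the valuation of the board is persistent. So bad points have no variants forcing $\phi^*_m$. Thus $\exists p\phi^*_m$ separates the same pairs. The two propositions apply, since Lemma~\ref{lem:descent} also covers $\GL$-models.

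Finally, by the defining properties of the quantifiers, $\forall p(\phi\to r)$ is equivalent to $(\exists p\phi)\to r$. On both boards, make $r$ true exactly at the non-minimal points. Then this implication separates the same pairs of minimal points as $\exists p\phi$ does. The hypotheses of Lemma~\ref{lem:descent} are unaffected. \qed
\end{proof}

\begin{corollary}\label{cor:tight}
In $\KM$, $\iSL$, $\IPC$ and $\GL$, the smallest uniform interpolants of formulas of size at most $n$ have worst-case dag-size $2^{\Theta(n)}$ and worst-case tree-size $2^{\Theta(n\log n)}$. This holds for right and left interpolants, with or without polarities, and for either measure of the input. In $\iGL$, the worst-case dag-size is $2^{\Theta(n)}$.
\end{corollary}

\section{Conclusion}

Indexing Pitts' recursion by sets of subformulas gives uniform Lyndon interpolants for $\KM$ that satisfy the constant domain axiom. Their size is optimal up to the constant in the exponent, both as dags and as trees. The same holds for $\IPC$, $\iSL$ and $\GL$. We also obtained uniform Lyndon interpolation for $\iGL$ and $\KMlin$.

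Two quantitative questions remain. For $\iGL$, our bounds place the tree-size between $2^{\Omega(n\log n)}$ and $2^{O(n^2\log n)}$, and for $\KMlin$ we have not determined the size of interpolants. Unlike the results of~\cite{FerShi26}, ours are not mechanised. The equations of Proposition~\ref{prop:eq} would be a natural basis for a verified implementation.

\end{document}
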